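# Exact dispersion of undamped nonlinear plasmons in a quantum plasma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct exact finite-amplitude electron plasma waves of the Wigner–Poisson system at any temperature, with the Landau resonance and all multi-plasmon resonances retained. The electrons occupy exact Volkov states, which are Bloch waves in the wave frame, with their equilibrium occupation numbers. This gives a self-consistent dispersion relation valid at any amplitude. We prove that undamped waves exist wherever the real part of the linear dielectric function is negative. We also prove that a connected branch of waves joins the plasmon to a second zero of that function, which in a degenerate gas is the gapless acoustic mode. With resonant electrons present, the frequency shift is linear in the amplitude. Finally, an exact sum rule gives the energy and momentum held in each multi-plasmon channel in terms of a band gap.

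## I. Introduction

Landau showed in 1946 that resonant electrons damp a plasma wave of infinitesimal amplitude [1]. At finite amplitude, a classical plasma supports undamped Bernstein–Greene–Kruskal (BGK) waves [2], and trapping shifts the frequency in proportion to the square root of the amplitude [3,4]. In a quantum plasma, recoil modifies trapping [5] and produces multi-plasmon resonances at the velocities $\omega/k\pm j\hbar k/2m$. Brodin, Ekman and Zamanian studied the damping due to $j=2,3$ in a cubic amplitude expansion [6]. Haas, Mendonça and Terças then used Volkov solutions to obtain a dispersion relation containing all $j$ [7]. They found a hybridization of the plasmon with a gapless mode and a reduction of Landau damping. However, their single-electron phase is truncated at first order in the amplitude, and their potential is a prescribed sinusoid.

In this paper, we remove both approximations and obtain four results. The first is an exact dispersion relation, Eq. (11), with a proof that it has nontrivial solutions. The second is the nonlinear frequency shift, Eqs. (19) and (21). The third is a global connection between the zeros of the real dielectric function, which is an exact counterpart of the hybridization of Ref. [7]. The fourth is a multi-plasmon sum rule, Eq. (23), for waves whose damping rate is exactly zero.

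Our variational principle is the quantum version of the averaged Lagrangian of Dodin and Fisch [8]. In classical theory, the real dielectric function is known to govern small undamped waves [9], and folding of the nonlinear dispersion curve appears in model and numerical calculations [10,11]. Quantum BGK modes were introduced in Ref. [12], and have been studied semiclassically [13], for special Wigner functions [14] and in external potentials [15]. Simulations of quantum wavebreaking show a coupling of plasmons to free-particle modes [16]. Recent rigorous work concerns linearized waves or the decay of small localized perturbations [17]. To our knowledge, none of these works constructs the resonant finite-amplitude waves of a prescribed quantum equilibrium.

Section II gives the single-electron states and their structure at each resonance. Section III treats the self-consistent problem, first the dispersion and then the damping. Section IV contains our conclusions.

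## II. Exact Volkov solutions in a periodic wave

We set $\hbar=m=1$ and consider a wave of period $L=2\pi/k$ and phase velocity $c=\omega/k$. The transverse motion is free, and the longitudinal motion obeys

$$i\partial_t\Psi=\left[-\tfrac12\partial_x^2+U(x-ct)\right]\Psi. \tag{1}$$

The potential energy $U$ belongs to the space $X$ of real, even, continuous, $L$-periodic functions of zero mean, with norm $\|U\|=\max|U|$. Brackets denote the average over a period, and $V_j=2\langle U\cos jkx\rangle$. The amplitude $V\equiv V_1$ corresponds to $eV_0$ in Ref. [7]. We fix $k$, and the constants $C$ may depend on it.

We recall some standard facts about $H=-\frac12\partial_x^2+U$ [18]. If $q$ is not a multiple of $k/2$, its eigenvalues under the condition $\psi(x+L)=e^{iqL}\psi(x)$ are simple. Let $E(q)$ be the eigenvalue whose rank equals that of $q^2/2$ among the free values $(q+lk)^2/2$. Let $\psi_q$ be its eigenfunction, with $\langle|\psi_q|^2\rangle=1$. The function $E$ is even and jumps by the band gap $G_j\ge0$ at $q=jk/2$. By simplicity, $|\psi_q|^2$ is even and has every period of $U$. Moreover,

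$$|E-q^2/2|\le\|U\|,\qquad \delta E=\langle|\psi_q|^2\,\delta U\rangle,\qquad E'(q)=\langle-i\psi_q^*\psi_q'\rangle. \tag{2}$$

Substitution shows that

$$\Psi_p=e^{icx-i[c^2/2+E(q)]t}\,\psi_q(x-ct),\qquad q=p-c, \tag{3}$$

solves Eq. (1) for any amplitude and wave shape. For $U=0$ it is the plane wave of momentum $p$. The gaps lie at $p=c\pm jk/2$, which are precisely the $j$-plasmon resonances.

Perturbation theory in $U$ diverges at these points, so we need a description that is uniform across them. Fix $j\ge1$, write $q=jk/2+y$, and set $u=U/j$ and $\eta=\|u\|$. Take as basis the plane waves of momentum $lk/2+y$, with $l\equiv j\pmod 2$. Then

$$\frac{H-j^2k^2/8-y^2/2}{j}=\operatorname{diag}(\lambda_l)+u,\qquad \lambda_l=\frac{(l^2-j^2)k^2/8+lky/2}{j}.$$

For complex $|y|\le0.26k$, we have $|\lambda_{\pm j}|\le0.13k^2$, while all other $|\lambda_l|\ge k^2/4$. The circle $|\lambda|=3k^2/16$ therefore isolates the resonant pair, with a margin independent of $j$.

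For complex $u$ in a small ball, also independent of $j$, the Riesz projector onto this pair is bounded and analytic in $(y,u)$. Kato's transformation [19] then reduces the operator on the pair to a bounded analytic matrix, real symmetric for real arguments,

$$h=\begin{pmatrix}s+d&b\\ b&s-d\end{pmatrix}. \tag{4}$$

To first order in $u$, this is just the restriction of the operator to $l=\pm j$. The symmetry $(l,y)\to(-l,-y)$ makes $d$ odd in $y$, so $d/y$ is analytic. Hence, uniformly in $j$ and $y$,

$$s=O(\eta^2),\qquad d=\frac{ky}{2}\left[1+O(\eta^2)\right],\qquad b=\frac{V_j}{2j}+O(\eta^2). \tag{5}$$

By Cauchy's estimates, the $u$-derivatives of $s$, $b$, $d/y$ and $y/d$ are uniformly bounded on a smaller ball. With $r=\sqrt{d^2+b^2}$ and $0<y\le k/4$, the two energies are

$$E(q)-\frac{q^2}{2}=j\left[s\pm\left(r-\frac{ky}{2}\right)\right],\qquad q=\frac{jk}{2}\pm y, \tag{6}$$

and $G_j=2j|b|_{y=0}$. For $0\le q\le k/4$ the level is isolated, and $E$ is analytic in small $U$.

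The singular part of Eq. (6) is separated by the identity

$$r=d+\frac{b^2}{2d}-\frac{\varrho^2}{2d},\qquad \varrho=r-d=\frac{b^2}{r+d}. \tag{7}$$

Let $\delta$ denote a derivative with respect to $u$ in a direction of unit norm. Then $\delta\varrho=(b\,\delta b-\varrho\,\delta d)/r$. It follows that

$$\varrho\le b^2/r,\qquad |\delta\varrho|\le C|b|/r,\qquad |\delta^2\varrho|\le C/r. \tag{8}$$

## III. Undamped nonlinear plasmons in a quantum plasma

Let $f(p)$ be the equilibrium distribution integrated over the transverse momenta, with $\int f\,dp=1$. We take it to be even, continuous and nonincreasing for $p>0$. We also require it to be piecewise $C^3$ with finitely many kinks, with $f,\dots,f'''$ bounded by $C(1+|p|)^{-4}$. This includes the Fermi–Dirac gas at every temperature,

$$f\propto T\ln\left[1+e^{(\mu_e-p^2/2)/T}\right]\quad(T>0),\qquad f=\frac{3(p_F^2-p^2)_+}{4p_F^3}\quad(T=0).$$

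We populate the states $\Psi_p$ with the weights $f(p)$. Since they form a complete orthonormal family, the mixture is unitarily equivalent to the equilibrium. It has the same occupation numbers and obeys the Pauli principle. By the adiabatic theorem, it is also the state produced when the total potential is raised slowly from $0$ to $U$ at fixed $c$, since each level stays simple.

The Wigner function of this mixture solves the Wigner equation exactly. It remains to impose Poisson's equation,

$$-U''=\omega_p^2(n-1),\qquad n(x)=\int f(c+q)\,|\psi_q(x)|^2\,dq. \tag{9}$$

The bound $|\psi_q|^2\le C(1+|q|)$ makes $n$ continuous, so solutions of Eq. (9) are classical. We call a solution with $U\ne0$ a *wave*. Every wave travels without change of shape and is therefore undamped.

By Eq. (2), the waves are the nonzero critical points in $U$ of

$$\mathcal L(U,c)=\frac{\langle U'^2\rangle}{2\omega_p^2}-\mathcal W,\qquad \mathcal W=\int f(c+q)\left[E(q)-\frac{q^2}{2}\right]dq. \tag{10}$$

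Varying each harmonic gives the **exact nonlinear dispersion relation**

$$\frac{j^2k^2}{2\omega_p^2}\,V_j=\int f(p)\,\frac{\partial E(p-\omega/k)}{\partial V_j}\,dp,\qquad j=1,2,\dots \tag{11}$$

These equations determine the frequency together with the wave shape. Since $|\partial E/\partial V_j|\le1$, every wave satisfies

$$\|U\|\le\frac{\pi^2\omega_p^2}{3k^2}. \tag{12}$$

*Control of the resonances.* Put $F(q)=f(c+q)+f(c-q)$. Then $\mathcal W=\sum_{j\ge0}\mathcal W_j$, where $\mathcal W_j$ is the integral of $F\,(E-q^2/2)$ over $q>0$ with $|q-jk/2|<k/4$. Define

$$F_j^\pm(y)=F(jk/2+y)\pm F(jk/2-y),\qquad w_j=\sup_{0<y<k/4}\left(|F_j^+|+|F_j^-|/y\right),$$

and $w_0=\sup_{0<q<k/4}|F|$. Our assumptions give $w_j\le C(1+||c|-jk/2|)^{-4}$.

For $j\ge1$, Eqs. (6) and (7) give $\mathcal W_j=\mathcal A_j+\mathcal R_j$, with

$$\mathcal A_j=j\int_0^{k/4}\left[F_j^+s+F_j^-\left(d-\frac{ky}{2}+\frac{b^2}{2d}\right)\right]dy,\qquad \mathcal R_j=-j\int_0^{k/4}\frac{F_j^-}{2d}\,\varrho^2\,dy. \tag{13}$$

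We set $\mathcal A_0=\mathcal W_0$. The ratio $F_j^-/d$ and its $u$-derivatives are bounded by $Cw_j$. Thus $\mathcal A_j/j$ is analytic in $u$, is bounded by $Cw_j$, and starts at second order.

By Eq. (8), the first two $u$-derivatives of the integrand of $\mathcal R_j$ are bounded by $Cw_j|b|^3/r^2$ and $Cw_jb^2/r^2$. Both bounds are uniform in $y$, which justifies differentiation under the integral. Let $\beta_j=\sup_y|b|\le C\eta$, so that $\int(b^2/r^2)\,dy\le C\beta_j$. Writing $D$ for the derivative with respect to $U$, we obtain

$$\|D\mathcal R_j\|\le Cw_j\beta_j^2,\qquad \|D^2\mathcal R_j\|\le Cw_j\beta_j/j. \tag{14}$$

Consequently there is a $\kappa>0$ such that, for all $j\ge0$ and $\|U\|\le\kappa(j+1)$,

$$\|D\mathcal W_j\|\le\frac{Cw_j\|U\|}{j+1},\qquad \|D^2\mathcal W_j(U)-D^2\mathcal W_j(0)\|\le\frac{Cw_j\|U\|}{(j+1)^2}. \tag{15}$$

At fixed $y>0$ we have $\varrho^2=O(b^4)$. Through third order, the Taylor coefficients of $\mathcal A=\sum\mathcal A_j$ are therefore integrals of the Rayleigh–Schrödinger coefficients of $E$. The pairing of $y$ with $-y$ in Eq. (13) makes these integrals principal values.

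The second-order energy is $\frac14\sum_jV_j^2/(q^2-j^2k^2/4)$. Hence

$$\mathcal L=\sum_j\frac{j^2k^2}{4\omega_p^2}\,\epsilon_j(c)V_j^2+O(\|U\|^3),\qquad \epsilon_j(c)=1-\frac{\omega_p^2}{j^2k^2}\,\wp\!\int\frac{f(p)\,dp}{(p-c)^2-j^2k^2/4}. \tag{16}$$

Here $\epsilon_j(c)=\operatorname{Re}\varepsilon(jk,j\omega)$ is the real part of the Lindhard dielectric function. By Eq. (15), the integrals in Eq. (16) are bounded uniformly in $j$ and $c$.

*Existence.* Equation (2) gives $|\mathcal W(U)-\mathcal W(\tilde U)|\le\|U-\tilde U\|$. A minimizing sequence for $\mathcal L$ thus has bounded $\langle U'^2\rangle$, and a subsequence converges uniformly. The gradient term is weakly lower semicontinuous, so the limit is a minimizer. If $\epsilon_1(c)<0$, Eq. (16) shows that the minimum is negative, and the minimizer is not zero. We have proved the following.

**Result 1.** *Whenever $\operatorname{Re}\varepsilon(k,\omega)<0$, there is an exact undamped wave of period $2\pi/k$ and phase velocity $\omega/k$.*

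No condition is placed on the linear damping rate or on the distance from the linear dispersion curve.

*Frequency shift.* We write Eq. (9) as a fixed-point problem,

$$U=\mathcal M(c,U)\equiv\sum_{j\ge1}\frac{2\omega_p^2}{j^2k^2}\langle n\cos jkx\rangle\cos jkx.$$

Each coefficient is continuous in $(c,U)$ and bounded by $C/j^2$, so $\mathcal M$ is continuous and compact. Its linear part $K(c)$ is compact, is norm continuous in $c$, and multiplies $\cos jkx$ by $1-\epsilon_j(c)$. Summing Eq. (15) over $j$ shows that $\mathcal N=\mathcal M-KU$ obeys

$$\|\mathcal N\|\le C\|U\|^2,\qquad \|D\mathcal N\|\le C\|U\|\qquad(\|U\|\le\kappa). \tag{17}$$

Let $c_0$ be a simple zero of $\epsilon_1$. Assume that $\epsilon_j(c_0)\ne0$ for $j\ge2$, and that no resonant velocity $c_0\pm jk/2$ is a kink of $f$. Differentiation in $c$ replaces $f$ by $f'$, for which $\sum w_j$ is still bounded near $c_0$. The same estimates then show that $K$ is $C^1$ in $c$ and that $\|\partial_c\mathcal N\|\le C\|U\|^2$.

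By Eq. (17), any wave near $(c_0,0)$ has the form $U=V(\cos kx+v)$, where $v=O(V)$ has no first harmonic. The equation for $(c,v)$ is

$$[1-K(c)](\cos kx+v)=V^{-1}\mathcal N\big(c,V(\cos kx+v)\big).$$

The left side vanishes at $(c_0,0)$ and has an invertible derivative there. The right side is $O(V)$, with Lipschitz constant $O(V)$. The contraction principle gives exactly one nearby wave for each small $V\ne0$.

We now evaluate Eq. (11) for $j=1$ on this wave. The third-order energy of a pure cosine vanishes, so $\mathcal A$ contributes its linear term plus $O(|V|^3)$. For $j\ge2$ we have $\beta_j=O(V^2)$, and by Eq. (14) these $\mathcal R_j$ contribute $O(V^4)$ in total.

In $\mathcal R_1$, the terms containing $\delta d=O(y)$ are bounded by $Cb^4/r^2$ and integrate to $O(|V|^3)$. This leaves

$$D\mathcal R_1[\cos kx]=-\int_0^{k/4}\frac{F_1^-}{d}\,\frac{b^3\,\delta b}{r(r+d)}\,dy+O(|V|^3).$$

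Up to relative errors $O(V)$, Eq. (5) gives $b=V/2$, $\delta b=1/2$ and $d=\tau\equiv ky/2$. Also $F_1^-=2yF'(k/2)+O(y^3)$. Dropping this last remainder and extending the integral to infinity each cost $O(|V|^3)$. Using

$$\int_0^\infty\frac{d\tau}{\sqrt{\tau^2+b^2}\,\big(\sqrt{\tau^2+b^2}+\tau\big)}=\frac1{|b|},$$

we find

$$D\mathcal R_1[\cos kx]=-\frac{F'(k/2)}{k^2}\,V|V|+O(|V|^3). \tag{18}$$

The dispersion relation becomes

$$\epsilon_1(c)+\frac{2\omega_p^2}{k^4}\left[f'\!\left(c+\frac k2\right)-f'\!\left(c-\frac k2\right)\right]|V|=O(V^2). \tag{19}$$

The bracket vanishes when $f=0$ near $c_0\pm k/2$, as for the plasmon of a $T=0$ gas outside the particle-hole continuum. In that case $F=0$ near $k/2$, so $\mathcal W_1$ is analytic. The remaining $\mathcal R_j$ again contribute only $O(V^4)$ to Eq. (11). On a pure cosine their integrands are $O(V^8)$ at fixed $y$, so the $V^4$ coefficient is also given by perturbation theory.

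The required third- and fourth-order terms of $E$ are

$$\frac{3V^2V_2}{8\,(q^2-k^2/4)(q^2-k^2)}+\frac{(5q^2+7k^2/4)\,V^4}{64\,(q^2-k^2/4)^3(q^2-k^2)}.$$

The first is the sum over the six closed paths made of two steps $\pm k$ and one step $\mp2k$. The second is the standard Mathieu coefficient [20]. No other harmonic couples to $V^2$ at third order. Define

$$I_3=\wp\!\int\frac{f(c+q)\,dq}{(q^2-k^2/4)(q^2-k^2)},\qquad I_4=\wp\!\int\frac{(5q^2+7k^2/4)f(c+q)\,dq}{(q^2-k^2/4)^3(q^2-k^2)}.$$

Then Eq. (11), for $j=2$ and $j=1$, gives

$$V_2=\frac{3\omega_p^2I_3}{16k^2\epsilon_2}V^2+O(|V|^3), \tag{20}$$

$$\epsilon_1(c)=\frac{\omega_p^2V^2}{k^2}\left(\frac{I_4}{8}+\frac{9\omega_p^2I_3^2}{32k^2\epsilon_2}\right)+O(|V|^3). \tag{21}$$

**Result 2.** *Near a zero $c_0$ satisfying the conditions above, there is a unique wave of each small amplitude $V\neq0$. Its frequency obeys Eq. (19). If $f$ vanishes near $c_0\pm k/2$, it obeys Eq. (21), even when multi-plasmon resonances lie inside the Fermi sea.*

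In ordinary units, with $f$ the velocity distribution and $v_k=\hbar k/2m$, Eq. (19) reads

$$\delta\omega=-\frac{2m\omega_p^2\,|eV_0|}{\hbar^2k^4\,\partial_\omega\operatorname{Re}\varepsilon}\,\big[f'(c+v_k)-f'(c-v_k)\big]+O(V_0^2).$$

For a plasmon resonating with a convex thermal tail, the shift is negative and linear in the amplitude. This is the quantum replacement of the square-root law [3,4]. A linear shift is mentioned in the discussion of Ref. [7], although the formula given there is quadratic. Coefficients like those of Eqs. (20) and (21) occur in the formal expansion of Ref. [6].

As a check, let $k\to0$ on the $T=0$ plasmon branch. Then $I_3\simeq c^{-4}$, $I_4\simeq5c^{-6}$ and $\epsilon_2\simeq3/4$, so that $\delta\omega/\omega\simeq\frac12(eV_0/mc^2)^2$. This is the Doppler shift due to the mean electron velocity $V^2/2c^3$ carried by the wave. It agrees with the absence of a shift for a cold classical wave at zero current [21]. The long-wavelength value $\frac14(eV_0/\hbar\omega_p)^2$ of Ref. [7] is not recovered.

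*Global branch.* We first bound the speed of all waves. For large $j$, Eq. (12) makes Eq. (15) applicable to every wave. For the finitely many remaining $j$, we use Eq. (15) if $\|U\|\le\kappa$. Otherwise we use $\|D\mathcal W_j\|\le Cw_j\le Cw_j\|U\|/\kappa$, which follows from Eq. (2). Every wave therefore satisfies

$$\|U\|=\|\mathcal M\|\le C\|U\|\sum_{j\ge0}\frac{w_j}{j+1}. \tag{22}$$

The sum tends to zero as $c\to\infty$. For large $c$ there is thus no wave, and all $\epsilon_j$ are positive.

There is no wave at $c=0$ either. There $F=2f$ is nonincreasing, so at each quasimomentum the occupations do not increase with energy. Summation by parts expresses $\mathcal W$, up to a constant, as a positive combination of sums of lowest eigenvalues. Such sums are concave in $U$ by the variational principle. Hence $\mathcal L$ is strictly convex, its only critical point is $U=0$, and $\epsilon_j(0)\ge1$.

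Let $\Sigma$ be the set of zeros of all the $\epsilon_j$, and assume that it is finite. This holds for the Fermi–Dirac gas. Indeed, only bounded $j$ and $c$ can give zeros, and $\epsilon_j$ is analytic and nonconstant, except at $T=0$ for isolated points of infinite slope.

Let $\mathcal S$ be the closed set formed by all waves $(c,U)$ together with $\Sigma\times\{0\}$. Suppose that $\epsilon_1$ changes sign at $c_0>0$, and let $\mathcal C$ be the connected component of $\mathcal S$ containing $(c_0,0)$. By the preceding bounds, $\mathcal C$ is compact and lies in $c>0$.

We use Rabinowitz's theorem in the following form [22]. Let $\mathcal M$ be continuous and compact, with $\mathcal M=K(c)U+o(\|U\|)$ locally uniformly in $c$. Let $K$ be compact and norm continuous, with $1-K(c)$ invertible outside a finite set $\Sigma$. Then each bounded component of $\mathcal S$ contains an even number of points $(c,0)$ at which the Leray–Schauder index of $1-K(c)$ changes sign.

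Here the index is $(-1)^{\#\{j:\,\epsilon_j(c)<0\}}$. Applied directly, the theorem would allow the branch to end at a zero of a higher harmonic. To obtain more, we apply it in each invariant subspace $X_\ell\subset X$ of functions of period $L/\ell$, where only multiples of $\ell$ enter the index.

Any component of the solution set in $X_\ell$ that meets $\mathcal C$ lies within $\mathcal C$. Therefore the number

$$N_\ell=\#\{(j,c):\ \ell\mid j,\ \ \epsilon_j\text{ changes sign at }c,\ \ (c,0)\in\mathcal C\}$$

is even for every $\ell$, and it vanishes for large $\ell$. The Möbius function satisfies $\sum_{\ell\mid j}\mu(\ell)=\delta_{j1}$. Thus the even integer $\sum_\ell\mu(\ell)N_\ell$ counts exactly the sign changes of $\epsilon_1$ on $\mathcal C$. One of these is $c_0$, so there is another.

**Result 3.** *If $\Sigma$ is finite, every positive sign-changing zero of $\operatorname{Re}\varepsilon(k,\cdot)$ is joined to a different one, at the same $k$, by a compact connected subset of $\mathcal S$. Apart from finitely many points, this set consists of exact undamped waves.*

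The second zero can be identified for the $T=0$ gas with $k\le p_F$. In this case

$$\epsilon_1=1-\frac{\omega_p^2}{k^3}\int_{c-k/2}^{c+k/2}\phi(z)\,dz,\qquad \phi(z)=\frac3{p_F^2}\left[\frac{z}{2p_F}\ln\left|\frac{z+p_F}{z-p_F}\right|-1\right].$$

The even function $\phi$ increases on $(0,p_F)$ and decreases beyond. So $\phi(c+k/2)-\phi(c-k/2)$ is positive for $0<c<p_F-k/2$ and negative for $c>p_F+k/2$, and it decreases strictly in between. Hence $\epsilon_1$ has a single minimum, and it has exactly two positive zeros whenever that minimum is negative.

As $k\to0$, the upper zero is the plasmon, $\omega\to\omega_p$. The lower one is the gapless acoustic root, $\omega\simeq0.83\,kv_F$. Result 3 shows that these two modes lie on one nonlinear branch.

*Landau damping and multi-plasmon absorption.* The waves are undamped even when the population differences

$$\Delta_j=f(c-jk/2)-f(c+jk/2)$$

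are positive. This does not contradict linear theory. By Eq. (4), the states are strongly mixed in a layer of width of order $G_j/jk$ around each resonance, however small the amplitude. The energy and momentum associated with the resonances can be found exactly.

Let $\mathcal P$ and $\mathcal E$ be the momentum and energy per electron in excess of equilibrium. From Eqs. (2) and (3),

$$\mathcal P=\int f(c+q)\,[E'(q)-q]\,dq.$$

On the other hand, at fixed $U$,

$$\partial_c\mathcal L=-\int f'(c+q)\,[E-q^2/2]\,dq.$$

We integrate by parts between the gaps. The function $E$ jumps by $+G_j$ at $q=jk/2$ and by $-G_j$ at $q=-jk/2$. This gives $\partial_c\mathcal L=\mathcal P-\sum_jG_j\Delta_j$, where the series converges because $G_j\le2\|U\|$.

The mean kinetic energy of $\Psi_p$ is $c^2/2+cE'+E-\langle U|\psi_q|^2\rangle$, and Eq. (9) gives $\langle Un\rangle=\langle U'^2\rangle/\omega_p^2$. Adding the field energy $\langle U'^2\rangle/2\omega_p^2$ and subtracting the equilibrium energy, we obtain $\mathcal E=c\mathcal P-\mathcal L$.

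**Result 4.** *Every wave, whatever its amplitude, satisfies*

$$\mathcal P=\partial_c\mathcal L+\sum_{j\ge1}jk\,\nu_j,\qquad \mathcal E=c\,\partial_c\mathcal L-\mathcal L+\sum_{j\ge1}j\omega\,\nu_j,\qquad \nu_j=\frac{G_j\Delta_j}{jk}. \tag{23}$$

The terms in $\mathcal L$ have the usual form of the wave momentum and wave energy in averaged-Lagrangian theory. Each term of the sums has the form of $\nu_j$ absorption events per electron, each transferring $j$ plasmons. Equation (23) is the exact counterpart, for these waves, of the multi-plasmon sum of Ref. [7]. Band gaps replace the Bessel weights, and the sum measures a finite absorbed amount instead of a rate.

On the small-amplitude branch, $G_1=|V|+O(V^2)$ and $\partial_c\mathcal L=k^2V^2\epsilon_1'/4\omega_p^2+O(|V|^3)$. The one-plasmon term therefore exceeds the wave momentum by the factor $4\hbar\gamma_L/\pi|eV_0|$ at leading order. Here $\gamma_L=\operatorname{Im}\varepsilon/\partial_\omega\operatorname{Re}\varepsilon$ is the linear rate in the weak-damping approximation.

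In the case of Eq. (21), $\Delta_1=0$, and second-order coupling through the level $q=0$ gives $G_2=|V_2+V^2/k^2|+O(|V|^3)$. When this coefficient and $\Delta_2$ are nonzero, the two-plasmon channel holds a fraction of the momentum that remains finite as $V\to0$.

## IV. Conclusions

We have replaced the approximate Volkov description of nonlinear plasmons by exact solutions of the Wigner–Poisson system, with the occupation numbers of a prescribed equilibrium. Their dispersion relation holds at any amplitude and temperature and includes every multi-plasmon resonance. Such waves exist throughout the region $\operatorname{Re}\varepsilon<0$. In the degenerate gas with $k\le p_F$, they connect the plasmon to the gapless acoustic root. Resonant electrons shift the frequency linearly in the amplitude and hold a finite momentum fixed by the band gaps, but they cause no damping.

We have not proved that these waves are stable, or that a suddenly excited plasmon relaxes to one of them. The decay computed in Ref. [6] starts from different initial data. Away from the small-amplitude branches, $2\pi/k$ need not be the least period. The waves also carry the mean velocity $\mathcal P$; if zero current is required, a Galilean boost removes it and changes $\omega$ to $\omega-k\mathcal P$.

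Since no approximation is involved, the solutions can serve as benchmarks for quantum kinetic codes and as a starting point for stability studies. The variational construction may also be useful for plasmons in low-dimensional electron gases and for self-gravitating Schrödinger–Poisson systems, where the interaction kernel is different.
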